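\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Random Planes and the Independence of Boundary Conditions for Charged Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For matter made of electrons and nuclei, Hasler and Solovej proved that Neumann and Dirichlet boundary conditions give the same thermodynamic limit. We give a short proof of their theorem by cutting the container with finitely many independent random planes. A plane separates two charges with probability proportional to their distance, which cancels the Coulomb kernel. The only substantial results used are the existence of the Dirichlet limit and the Lieb--Thirring inequality in $\R^3$. The proof applies to the dilates of any bounded Lipschitz domain.
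\end{abstract}

\section{Introduction}

Ordinary matter consists of electrons and nuclei, interacting through Coulomb forces. Lieb and Lebowitz \cite{LL} proved that the pressure and the free energy per volume of such a system converge as the container grows, with limits that do not depend on its shape. In their work the wave functions vanish at the walls.

Other boundary conditions define other Hamiltonians, and it is not obvious that they lead to the same limit. The interaction has long range, so charges near the walls could affect the bulk. It is also singular and attractive, and a Neumann wall lets particles be confined without paying kinetic energy. Hasler and Solovej \cite{HS} showed that the Neumann and Dirichlet limits nevertheless agree along the dilates of a bounded open set whose boundary is smooth apart from isolated edges and corners. They also gave an example showing that some restriction on the sequence of containers is needed.

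The purpose of this paper is to give a simpler proof of that theorem. We keep the plan of \cite{HS}: the container is divided into cells, the interior cells are Dirichlet systems, and the boundary cells are controlled by stability of matter. In \cite{HS} the cells are simplices. They are decoupled by the sliding method of Conlon, Lieb and Yau \cite{CLY}, in the form of a Neumann version of the localization lemma of Graf and Schenker \cite{GS}. The later general theory of the Dirichlet limit \cite{HLS} also rests on \cite{GS}.

Our cells are cut out by $m$ independent random planes. In a container of size $L$, one plane separates $x$ from $y$ with probability $|x-y|/(4L)$. The mean interaction across the plane of charges $q_a$ is therefore
\begin{equation}\label{eq:idea}
\frac1{4L}\sum_{a<b}q_aq_b\;\ge\;-\frac1{8L}\sum_a q_a^2 ,
\end{equation}
wherever the charges are. This one-line inequality takes the place of the Graf--Schenker inequality. Since $m$ stays fixed as $L\to\infty$, we can smooth the cuts over a width that tends to zero, and a crude bound on the resulting error suffices. The cells keep the original coupling constant and chemical potentials, so no rescaling or continuity argument is needed afterwards. The boundary cells are handled by one stability bound, valid for every open subset of the container, so their shape plays no role.

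Several ingredients come from earlier work. The separation probability is Crofton's formula. Frank, Killip and Nam \cite{FKN} used it, with a single plane, to cancel the Coulomb kernel in the liquid drop model, and Frank, Nam and Van Den Bosch \cite{FNV} used a smoothed plane in the ionization problem. We are not aware of an earlier use of repeated cuts for the thermodynamic limit. Localization in Fock space followed by Peierls' inequality is as in \cite{GS,HS}. For stability we use the method of counting particles in balls of Fefferman and de la Llave \cite{FL}, which gives an electrostatic inequality of the type found in \cite{Bax,LY}. Transferring the Lieb--Thirring inequality to a domain by an extension operator is a standard device; see for instance \cite{GMT}.

Section \ref{sec:model} describes the model and states the theorem. Section \ref{sec:proofs} contains the proofs.

\section{Model and Statement of Results}\label{sec:model}

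We use the model and the units of \cite{HS}. The electrons are fermions with two spin states and charge $-1$. The nuclei are spinless bosons or fermions with mass $M>0$ and rational charge $z>0$. For $n$ electrons at $x_1,\dots,x_n$ and $k$ nuclei at $R_1,\dots,R_k$ we write $\bN=(n,k)$ and $N=n+k$. When the species does not matter, we call the positions $y_1,\dots,y_N$ and the charges $q_1,\dots,q_N$. The kinetic and potential energies are
\[
T=-\sum_{i=1}^n\Delta_{x_i}-\frac1M\sum_{j=1}^k\Delta_{R_j},
\qquad
V=\sum_{a<b}\frac{q_aq_b}{|y_a-y_b|}.
\]

For a bounded open set $\Lambda\subset\R^3$, let $\HH_\Lambda$ be the Fock space of electrons and nuclei in $\Lambda$. The Hamiltonian $H^B_\Lambda=T+V$ is defined as a quadratic form for each $\bN$. The wave functions belong to $H^1(\Lambda^N)$ in the Neumann case $B={\rm N}$, and to $H^1_0(\Lambda^N)$ in the Dirichlet case $B={\rm D}$. For $\beta>0$ and $\bmu=(\mu_n,\mu_k)\in\R^2$ we set
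\begin{align*}
\Xi^B(\beta,\bmu,\Lambda)&=\Tr_{\HH_\Lambda}e^{-\beta(H^B_\Lambda-\bmu\cdot\bN)},
&p^B(\beta,\bmu,\Lambda)&=\frac{\log\Xi^B(\beta,\bmu,\Lambda)}{\beta|\Lambda|},\\
G^B(\bmu,\Lambda)&=\inf\operatorname{spec}(H^B_\Lambda-\bmu\cdot\bN),
&g^B(\bmu,\Lambda)&=\frac{G^B(\bmu,\Lambda)}{|\Lambda|}.
\end{align*}
The vacuum has energy zero, so $p^B\ge0$ and $G^B\le0$.

We rely on two known theorems. The first is the existence of the Dirichlet limit \cite{LL}, as recalled in \cite[Section 2]{HS}. We need it only for dilates: if $\Omega\ne\emptyset$ is bounded and open and $|\partial\Omega|=0$, then the limits
\begin{equation}\label{eq:LL}
p^{\rm D}(\beta,\bmu)=\lim_{L\to\infty}p^{\rm D}(\beta,\bmu,L\Omega),
\qquad
g^{\rm D}(\bmu)=\lim_{L\to\infty}g^{\rm D}(\bmu,L\Omega)
\end{equation}
exist and do not depend on $\Omega$. The second is the Lieb--Thirring inequality \cite{LT}, \cite[Chapter 4]{LS}: if $0\le\gamma\le1$ is a trace class operator on $L^2(\R^3)$ with density $\rho_\gamma$, then
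\begin{equation}\label{eq:LT}
\int_{\R^3}\rho_\gamma^{5/3}\le C_{\rm LT}\Tr(-\Delta\gamma),
\end{equation}
with a universal constant $C_{\rm LT}$.

\begin{definition}
A nonempty bounded open set $\Lambda\subset\R^3$ is \emph{admissible} if
\begin{itemize}
\item[(i)] $|\partial\Lambda|=0$;
\item[(ii)] there is a bounded linear map $X:L^2(\Lambda)\to L^2(\R^3)$, with $Xf=f$ on $\Lambda$, which is also bounded from $H^1(\Lambda)$ to $H^1(\R^3)$.
\end{itemize}
\end{definition}

The sets considered in \cite{HS} are admissible. Near each boundary point they are a half space, a quarter space or an octant in suitable smooth coordinates, and $X$ is obtained from even reflections in these coordinates and a partition of unity. More generally, all bounded Lipschitz domains are admissible \cite[Chapter VI, Theorem 5]{St}. By (ii) and Hardy's inequality, $V$ is infinitesimally form bounded with respect to $T$ for each $\bN$, so the Neumann Hamiltonian is well defined.

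The following is Theorem 1 of \cite{HS}, stated for this larger class of sets.

\begin{theorem}\label{thm}
Let $\Lambda$ be admissible and $\Lambda_L=L\Lambda$. For all $\bmu\in\R^2$ and $\beta>0$,
\begin{itemize}
\item[(a)] \quad $\displaystyle\lim_{L\to\infty}g^{\rm N}(\bmu,\Lambda_L)=g^{\rm D}(\bmu)$;
\item[(b)] \quad $\displaystyle\lim_{L\to\infty}p^{\rm N}(\beta,\bmu,\Lambda_L)=p^{\rm D}(\beta,\bmu)$.
\end{itemize}
\end{theorem}

\begin{remark}
As noted in \cite{HS}, the same limits then hold for every Laplacian lying between the Neumann and Dirichlet ones, such as the periodic Laplacian on a box. The corresponding statement for the canonical ensemble is deduced from Theorem \ref{thm} by convexity in \cite[Section 3.1]{HS}.
\end{remark}

\section{Proofs}\label{sec:proofs}

In Subsection \ref{sub:main} we derive the theorem from a localization bound and a stability bound. These are proved in Subsections \ref{sub:cut} and \ref{sub:stab}.

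After a dilation we may assume that $\Lambda\subset\{|x|<1/2\}$, and we take $L\ge2$. The letter $C$ denotes positive constants that depend only on $\Lambda$, $z$, $M$, $\bmu$ and $\beta$.

\subsection{Proof of Theorem \ref{thm}}\label{sub:main}

Write $K=H^{\rm N}_{\Lambda_L}-\bmu\cdot\bN$. For an open set $U\subset\Lambda_L$, we regard $\HH_U$ as the space of wave functions in $\HH_{\Lambda_L}$ that vanish unless all particles are in $U$. Restricting the Neumann forms of $K$ and $T$ to this space defines operators $K_U$ and $T_U$ on $\HH_U$. We put
\[
\Xi(\beta,U)=\Tr_{\HH_U}e^{-\beta K_U},
\qquad
U^+=\{x\in\R^3:\dist(x,U)<1\}.
\]
Thus $\Xi(\beta,\Lambda_L)=\Xi^{\rm N}(\beta,\bmu,\Lambda_L)$ and $\Xi(\beta,\emptyset)=1$.

Let $\omega=(\nu_l,t_l)_{l\ge1}$ be a sequence of independent, uniformly distributed points of $S^2\times[-1,1]$, and let $\EE$ denote the expectation. We cut $\Lambda_L$ along the planes $\nu_l\cdot x=Lt_l$ for $l=1,\dots,m$. To smooth the cuts over a width $0<w\le1$, define
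\[
\theta_+(s)=\sin\Big(\frac\pi4+\frac{\pi s}{4w}\Big),
\qquad
\theta_-(s)=\cos\Big(\frac\pi4+\frac{\pi s}{4w}\Big)
\qquad(|s|\le w),
\]
and extend both functions continuously by constants. For $\alpha\in\{+,-\}^m$ let
\[
\chi_\alpha(x)=\prod_{l=1}^m\theta_{\alpha_l}(\nu_l\cdot x-Lt_l),
\qquad
U_\alpha=\{x\in\Lambda_L:\chi_\alpha(x)>0\}.
\]
Since $\sum_\alpha\chi_\alpha^2=1$, the map $f\mapsto(\chi_\alpha f)_\alpha$ is an isometry from $L^2(\Lambda_L)$ to $\bigoplus_\alpha L^2(U_\alpha)$. We apply it to every particle. The Fock space over a direct sum is the tensor product of the Fock spaces, so this gives an isometry
\[
J_\omega:\HH_{\Lambda_L}\to\bigotimes_\alpha\HH_{U_\alpha}.
\]
On the tensor product we consider the decoupled Hamiltonian $K_\omega=\sum_\alpha K_{U_\alpha}$.

\begin{lemma}[Localization]\label{lem:cut}
Let $u(x)=\min\{|x|^{-1},2|x|^{-2}\}$. As quadratic forms, for each $\bN$,
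\[
K\ge\EE\,J_\omega^*K_\omega J_\omega-\frac{Cm}{Lw}\,N
-\frac{zm}{L}\sum_{i=1}^n\sum_{j=1}^k u\Big(\frac{x_i-R_j}{w}\Big).
\]
\end{lemma}

\begin{lemma}[Stability]\label{lem:stab}
For every open $U\subset\Lambda_L$,
\begin{itemize}
\item[(a)] \quad $K_U\ge\frac12T_U+N-C|U^+|$;
\item[(b)] \quad $\log\Xi(\beta,U)\le C|U^+|$.
\end{itemize}
\end{lemma}

We also need the Lieb--Thirring inequality on $\Lambda_L$, which we prove at once.

\begin{lemma}\label{lem:LT}
\begin{itemize}
\item[(a)] Let $f_j\in H^1(\Lambda_L)$ be orthonormal in $L^2(\Lambda_L)$, let $0\le\tau_j\le2$, and put $\rho=\sum_j\tau_j|f_j|^2$. Then
\[
\int_{\Lambda_L}\rho^{5/3}\le C\sum_j\tau_j\big(\|\nabla f_j\|^2+1\big).
\]
\item[(b)] Let $\varepsilon>0$, and let $\Phi\ge0$ be a function on $\Lambda_L$, which may depend on the positions of the nuclei. On the Neumann form domain,
\[
\sum_{i=1}^n\Phi(x_i)\le\varepsilon(T+n)+C\varepsilon^{-3/2}\int_{\Lambda_L}\Phi^{5/2}.
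\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Dilating $X$ gives extension operators $X_L$ for $\Lambda_L$ with
\[
\|X_Lf\|\le C\|f\|,\qquad
\|\nabla X_Lf\|^2\le C\big(\|\nabla f\|^2+L^{-2}\|f\|^2\big).
\]
The operator $\gamma=\sum_j\tau_j|X_Lf_j\rangle\langle X_Lf_j|$ satisfies $0\le\gamma\le2X_LX_L^*\le C$, and its density equals $\rho$ on $\Lambda_L$. Apply \eqref{eq:LT} to $\gamma/C$.

(b) Fix the positions of the nuclei. By the Pauli principle, the spin-summed one-particle density matrix of a normalized electronic wave function has eigenvalues in $[0,2]$. By (a), its density satisfies $\int\rho^{5/3}\le C\langle\sum_i(1-\Delta_{x_i})\rangle$. Now use $\Phi\rho\le(\varepsilon/C)\rho^{5/3}+(\varepsilon/C)^{-3/2}\Phi^{5/2}$ and integrate over the positions of the nuclei.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We begin with (b). By the min-max principle, $\Xi^{\rm N}\ge\Xi^{\rm D}$. In view of \eqref{eq:LL} it remains to show that
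\begin{equation}\label{eq:goal}
\limsup_{L\to\infty}L^{-3}\log\Xi(\beta,\Lambda_L)\le\beta p^{\rm D}(\beta,\bmu)\,|\Lambda|.
\end{equation}
We choose $w=L^{-5/6}$, and let first $L\to\infty$ and then $m\to\infty$.

\medskip\noindent
\emph{Step 1: decoupling the cells.}
By Lemma \ref{lem:stab}(b), $K$ has discrete spectrum, and we can fix $A>0$, independent of $L$ and $m$, such that $e^{-\beta AL^3/2}\,\Xi(\beta/2,\Lambda_L)\le1$. The eigenvalues above $AL^3$ then contribute at most $1$ to $\Xi(\beta,\Lambda_L)$. Let $E_1,\dots,E_I$ be the remaining eigenvalues, with orthonormal eigenvectors $\psi_1,\dots,\psi_I$ of definite particle numbers. The vacuum is among them, so
\begin{equation}\label{eq:low}
\Xi(\beta,\Lambda_L)\le2\sum_{\iota=1}^Ie^{-\beta E_\iota}.
\end{equation}

By Lemma \ref{lem:stab}(a), $\langle\psi_\iota,(T+N)\psi_\iota\rangle\le CL^3$. In particular, each $\psi_\iota$ has $k\le CL^3$ nuclei. The last term in Lemma \ref{lem:cut} is $-\sum_i\Phi(x_i)$ with $\Phi(x)=\frac{zm}L\sum_ju((x-R_j)/w)$. Since $u\in L^{5/2}(\R^3)$, the triangle inequality gives
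\[
\int\Phi^{5/2}\le C(mk/L)^{5/2}w^3\le Cm^{5/2}L^{5/2}.
\]
Lemma \ref{lem:cut} and Lemma \ref{lem:LT}(b), with $\varepsilon=(Lw)^{-1}=L^{-1/6}$, therefore yield
\begin{equation}\label{eq:energy}
E_\iota\ge\EE\,a_\iota(\omega)-Cm^{5/2}L^{17/6},
\qquad
a_\iota(\omega)=\langle J_\omega\psi_\iota,K_\omega J_\omega\psi_\iota\rangle.
\end{equation}

Put $S_L(\omega)=\log\sum_\iota e^{-\beta a_\iota(\omega)}$. This is a convex function of $(a_1,\dots,a_I)$, so \eqref{eq:low}, \eqref{eq:energy} and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\log\Xi(\beta,\Lambda_L)\le\EE\,S_L(\omega)+Cm^{5/2}L^{17/6}.
\end{equation}
The vectors $J_\omega\psi_\iota$ are orthonormal. Hence Peierls' inequality, $e^{-\beta\langle\phi,K_\omega\phi\rangle}\le\langle\phi,e^{-\beta K_\omega}\phi\rangle$ for $\|\phi\|=1$, gives
\begin{equation}\label{eq:peierls}
S_L(\omega)\le\log\Tr e^{-\beta K_\omega}=\sum_\alpha\log\Xi(\beta,U_\alpha).
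\end{equation}

\medskip\noindent
\emph{Step 2: the limit $L\to\infty$.}
Fix $m$ and $\omega$. The compact cells
\[
P_\alpha=\{x\in\overline\Lambda:\ \alpha_l(\nu_l\cdot x-t_l)\ge0\ \text{ for } l=1,\dots,m\}
\]
do not depend on $L$ and partition $\Lambda$ up to null sets. We call $P_\alpha$ a boundary cell if it meets $\partial\Lambda$, and an interior cell otherwise. We claim that
\begin{equation}\label{eq:cells}
\limsup_{L\to\infty}L^{-3}\log\Xi(\beta,U_\alpha)\le
\begin{cases}
C|P_\alpha|&\text{for every cell},\\
\beta p^{\rm D}(\beta,\bmu)\,|P_\alpha|&\text{for an interior cell}.
\end{cases}
\end{equation}

Let $P_\alpha^\eta$ be the open $\eta$-neighborhood of $P_\alpha$. Points of $L^{-1}U_\alpha$ lie in $\Lambda$ and satisfy the inequalities defining $P_\alpha$ up to an error $w/L$. By compactness, $U_\alpha^+\subset LP_\alpha^\eta$ for large $L$. Since $|P^\eta_\alpha|\to|P_\alpha|$ as $\eta\to0$, Lemma \ref{lem:stab}(b) gives the first bound. It also settles the case of empty cells.

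Now let $P_\alpha$ be a nonempty interior cell. The intersection of the $m$ half spaces defining it is connected and meets $\Lambda$ but not $\partial\Lambda$, so it equals $P_\alpha$. Thus $P_\alpha^\eta$ is convex, and it lies in $\Lambda$ for small $\eta$. For large $L$, the functions in the form domain of $K_{U_\alpha}$ have compact support in $LP^\eta_\alpha$ in each variable, so they belong to the Dirichlet form domain of that set. By the min-max principle, $\Xi(\beta,U_\alpha)\le\Xi^{\rm D}(\beta,\bmu,LP_\alpha^\eta)$. Using \eqref{eq:LL} and letting $\eta\to0$, we obtain the second bound.

By \eqref{eq:peierls} and Lemma \ref{lem:stab}(b), $L^{-3}S_L(\omega)\le2^mC$ for all $L$ and $\omega$. We may therefore apply Fatou's lemma in \eqref{eq:jensen}. With $\Gamma_m$ denoting the union of the boundary cells, \eqref{eq:peierls} and \eqref{eq:cells} give
\begin{equation}\label{eq:almost}
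\limsup_{L\to\infty}L^{-3}\log\Xi(\beta,\Lambda_L)
\le\beta p^{\rm D}(\beta,\bmu)\,|\Lambda|+C\,\EE|\Gamma_m|,
\end{equation}
where $C$ does not depend on $m$.

\medskip\noindent
\emph{Step 3: the limit $m\to\infty$.}
Almost surely, the sequence $(\nu_l,t_l)$ is dense in $S^2\times[-1,1]$. Suppose it is, and let $x\in\Lambda$. Each point of $\partial\Lambda$ has a neighborhood that is strictly separated from $x$ by one of the planes $\{y:\nu_l\cdot y=t_l\}$. Finitely many of these neighborhoods cover $\partial\Lambda$, so $x\notin\Gamma_m$ for large $m$. By dominated convergence, $\EE|\Gamma_m|\to0$. Thus \eqref{eq:almost} implies \eqref{eq:goal}, and (b) is proved.

\medskip
To deduce (a), let $\beta\ge1$ and $B\in\{{\rm N},{\rm D}\}$, and suppress the arguments $\bmu$ and $\Lambda_L$. Since $G^B\le0$,
\[
e^{-\beta G^B}\le\Xi^B(\beta)\le e^{-(\beta-1)G^B}\,\Xi^B(1)\le e^{-\beta G^B}\,\Xi^{\rm N}(1).
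\]
This says that $0\le p^B(\beta)+g^B\le p^{\rm N}(1)/\beta$. Consequently
\[
|g^{\rm N}-g^{\rm D}|\le|p^{\rm N}(\beta)-p^{\rm D}(\beta)|+p^{\rm N}(1)/\beta .
\]
Let $L\to\infty$, using (b) and \eqref{eq:LL}, and then let $\beta\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cut}}\label{sub:cut}

The vector $J_\omega\psi$ has one component $\chi_{\alpha(1)}(y_1)\cdots\chi_{\alpha(N)}(y_N)\psi$ for each assignment of labels $\alpha(a)\in\{+,-\}^m$ to the particles. In $K_\omega$, only particles with equal labels interact. Expanding the gradients and using $\sum_\alpha\chi_\alpha^2=1$ (the IMS formula), we find
\begin{equation}\label{eq:ims}
\begin{split}
J_\omega^*K_\omega J_\omega\le{}&T-\bmu\cdot\bN+C\sum_a\sum_\alpha|\nabla\chi_\alpha(y_a)|^2\\
&+\sum_{a<b}\frac{q_aq_b}{|y_a-y_b|}\sum_\alpha\chi_\alpha(y_a)^2\chi_\alpha(y_b)^2,
\end{split}
\end{equation}
with $C=\max\{1,1/M\}$. Since $\theta_+\theta_+'+\theta_-\theta_-'=0$,
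\[
\sum_\alpha|\nabla\chi_\alpha(x)|^2=\Big(\frac\pi{4w}\Big)^2\sum_{l=1}^m\one\big(|\nu_l\cdot x-Lt_l|<w\big).
\]
Each of these events has probability at most $w/L$. The gradient term in \eqref{eq:ims} thus has expectation at most $CmN/(Lw)$.

We turn to the interaction. Let $x,y\in\Lambda_L$ and $r=|x-y|$, and consider a single plane with parameters $(\nu,t)$. The number $\nu\cdot(x-y)$ is uniformly distributed in $[-r,r]$. Hence the plane separates $x$ from $y$ with probability
\[
s_0=\frac{\EE|\nu\cdot(x-y)|}{2L}=\frac r{4L}.
\]
The corresponding quantity for the smoothed plane is
\[
s=\EE\sum_\pm\theta_\pm(\nu\cdot x-Lt)^2\,\theta_\mp(\nu\cdot y-Lt)^2 .
\]
To compute it, note that $\theta_+^2$ is the distribution function of a random variable with values in $[-w,w]$. Let $\xi,\xi'$ be two copies of this variable, independent of each other and of the plane. Then $s$ is the probability that $Lt$ lies between $\nu\cdot x-\xi$ and $\nu\cdot y-\xi'$. Both numbers are in $[-L,L]$, and $\xi'-\xi$ has a symmetric distribution, so
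\[
s=\frac{\EE|\nu\cdot(x-y)+\xi'-\xi|}{2L}
=\frac{\EE\max\{|\nu\cdot(x-y)|,|\xi'-\xi|\}}{2L}.
\]
The maximum exceeds $|\nu\cdot(x-y)|$ by at most $2w$, and only if $|\nu\cdot(x-y)|<2w$. Therefore
\begin{equation}\label{eq:sep}
0\le s-s_0\le\frac wL\min\Big\{1,\frac{2w}r\Big\}=\frac rL\,u\Big(\frac{x-y}w\Big).
\end{equation}

The planes are independent, so $\EE\sum_\alpha\chi_\alpha(x)^2\chi_\alpha(y)^2=(1-s)^m$. Thus $V$ minus the expectation of the last term in \eqref{eq:ims} is a pair interaction with kernel
\begin{equation}\label{eq:split}
\frac{1-(1-s)^m}{r}=\frac1{4L}\sum_{l=0}^{m-1}(1-s_0)^l+\frac{(1-s_0)^m-(1-s)^m}{r}.
\end{equation}
Here $(1-s_0)^l$ is the probability that $x$ and $y$ lie in the same region cut out by $l$ planes. It follows that
\[
\sum_{a,b}q_aq_b\big(1-s_0(y_a,y_b)\big)^l
=\EE\sum_{\text{regions}}(\text{total charge in the region})^2\ge0 .
\]
Removing the terms $a=b$, as in \eqref{eq:idea}, we see that the first part of \eqref{eq:split} contributes at least $-\frac m{8L}\sum_aq_a^2\ge-CmN/(Lw)$.

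By \eqref{eq:sep}, the second part of \eqref{eq:split} lies between $0$ and $\frac mL u((x-y)/w)$. We use the lower bound for pairs of like charges and the upper bound for electron--nucleus pairs. This gives the last term in the lemma. \qed

\subsection{Proof of Lemma \ref{lem:stab}}\label{sub:stab}

(a) Two balls of radius $r$ with centers at distance $d\le2r$ overlap in a volume $\pi(\frac43r^3-r^2d+\frac1{12}d^3)$. Integrating in $r$ gives the formula of \cite{FL},
\[
\frac1{|x-y|}=\frac1\pi\int_0^\infty\frac{dr}{r^5}\int_{\R^3}dc\;\one_{B(c,r)}(x)\,\one_{B(c,r)}(y).
\]
Let $n_B$ and $k_B$ be the numbers of electrons and nuclei in the ball $B=B(c,r)$. Then
\[
V=\frac1{2\pi}\int_0^\infty\frac{dr}{r^5}\int_{\R^3}dc\;\big[(zk_B-n_B)^2-z^2k_B-n_B\big].
\]
If $k_B=0$, the bracket is $n_B^2-n_B\ge0$. If $k_B\ge1$, we write it as
\[
\big(z(k_B-1)-n_B\big)^2+z^2(k_B-1)-(2z+1)n_B .
\]
In both cases it is at least
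\begin{equation}\label{eq:count}
z^2\big(k_B-\one(k_B\ge1)\big)-(2z+1)\,n_B\,\one(k_B\ge1).
\end{equation}

The first term in \eqref{eq:count} is nonnegative, and we keep it only for $r_0\le r\le1$, with $r_0\in(0,1)$ to be chosen. A ball of such a radius that contains a nucleus has its center in $U^+$. The integral of this term over $c$ is therefore at least $z^2(\frac{4\pi}3r^3k-|U^+|)$.

For the second term, let $\delta(x)$ be the distance from $x$ to the nearest nucleus, with $\delta=\infty$ if $k=0$. A ball containing both $x_i$ and a nucleus has $r\ge\delta(x_i)/2$ and $|c-x_i|<r$. Carrying out the integrals, we obtain
\begin{equation}\label{eq:electro}
V\ge\frac{2z^2}3\big(r_0^{-1}-1\big)k-Cr_0^{-4}|U^+|-\frac43(2z+1)\sum_{i=1}^n\frac1{\delta(x_i)} .
\end{equation}

Now set $\Phi=\big(\frac43(2z+1)\delta^{-1}+|\mu_n|+2\big)\one_U$. Since
\[
\delta(x)^{-5/2}\le1+\sum_{j=1}^k|x-R_j|^{-5/2}\,\one(|x-R_j|<1),
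\]
we have $\int\Phi^{5/2}\le C(|U|+k)$. Combining \eqref{eq:electro} with Lemma \ref{lem:LT}(b) for $\varepsilon=1/2$ gives
\[
K_U\ge\frac12T_U+n+\Big(\frac{2z^2}{3r_0}-C\Big)k-Cr_0^{-4}|U^+| ,
\]
where $C$ does not depend on $r_0$. Choosing $r_0$ so small that the coefficient of $k$ is at least $1$ proves (a).

\medskip\noindent
(b) We may assume $U\ne\emptyset$. Consider the form $\|\nabla f\|^2$ on the functions $f\in H^1(\Lambda_L)$ that vanish outside $U$. Its spectrum is discrete, by the extension property and Rellich's theorem. Let $0\le\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues, and let $\rho$ be the density of the first $j$ eigenfunctions. H\"older's inequality and Lemma \ref{lem:LT}(a) give
\[
j^{5/3}|U|^{-2/3}\le\int\rho^{5/3}\le Cj(\lambda_j+1).
\]
Thus $\lambda_j\ge C^{-1}(j/|U|)^{2/3}-1$. Comparing the sum with an integral, we get
\begin{equation}\label{eq:heat}
\sum_{j\ge1}e^{-t\lambda_j}\le Ce^tt^{-3/2}|U|\qquad(t>0).
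\end{equation}

The operator $\frac12T_U+N$ describes an ideal gas. Its one-particle levels are $1+\lambda_j/2$ for each spin state of the electrons, and $1+\lambda_j/(2M)$ for the nuclei. For either statistics, a level $\lambda\ge1$ contributes at most
\[
-\log(1-e^{-\beta\lambda})\le\frac{e^{-\beta\lambda}}{1-e^{-\beta}}
\]
to the logarithm of the partition function. By (a), the min-max principle and \eqref{eq:heat},
\[
\log\Xi(\beta,U)\le C|U^+|+\log\Tr_{\HH_U}e^{-\beta(T_U/2+N)}\le C|U^+| .
\]
This proves (b). \qed

\end{document}
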